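# An exact dictionary between Effective One Body Hamiltonians for spin-aligned binaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective-one-body Hamiltonians of `TEOBResumS` and `SEOBNRv4` use different gauges and different centrifugal radii, which has prevented a one-to-one comparison of their potentials. We show that an analytic spin-aligned Hamiltonian can be canonically transformed into a unique Hamiltonian with exactly the structure of `TEOBResumS`. The necessary and sufficient conditions involve only its circular orbits. No expansion is made in velocity, field strength, mass ratio or spins. The centrifugal radius becomes an algebraic function of gauge-invariant quantities. The full dependence on the radial momentum follows from the radial action through explicit integrals, and its Taylor series converges. For `SEOBNRv4` the equivalence holds up to any eccentricity $e_0<1$ at sufficiently large angular momentum. We compute the leading invariant differences between the two models. We also show that, for a spinning particle on Kerr, the retrograde light ring obstructs the construction.

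## I. Introduction

The analysis of gravitational waves from coalescing binaries relies on models built with the effective-one-body (EOB) method [1,2]. Two families of spin-aligned Hamiltonians are in use. `TEOBResumS` [3] puts the even-in-spin interactions in a centrifugal radius $r_c$. It adopts the Damour-Jaranowski-Schäfer (DJS) gauge [2], in which no potential depends on the angular momentum. `SEOBNRv4` [4,5] and its successor [6] use other gauges.

Rettegno *et al.* [7] brought `SEOBNRv4` close to the notation of `TEOBResumS` by defining a second centrifugal radius $\bar r_c$. Their rewriting keeps a separate spin-spin term and spin-orbit functions that depend on the angular momentum. They concluded that the two radii cannot be identified and that the building blocks admit no one-to-one map. Here we construct such a map by allowing canonical transformations.

To our knowledge, the DJS gauge has so far been reached only perturbatively. At linear order in spin it has been worked out at 4.5 and 5.5 post-Newtonian (PN) order [8], together with its relation to other gauges [9]. For circular orbits at first order in the mass ratio, strong-field formulas were given in Ref. [10] and, with spin, in Ref. [11]. The latter separates the orbital and spin-orbit potentials by their parity in the spin, an idea that we extend to the nonlinear problem. Energy-dependent gauges have also been developed [12–14]. Without spin, the isotropic one follows from Firsov's inversion [12] and is perturbatively unique [14]. Its potentials depend on the energy, so it does not give a Hamiltonian of DJS type.

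With spin, the DJS inversion problem is nonlinear. We solve it by reducing it to a linear wave equation in 2+1 dimensions. The tools are classical: Whittaker's representation of solutions [15] and back-projection as used in tomography [16].

The paper is organized as follows. Section II defines the normal form and Sec. III treats circular orbits. Section IV states and proves the main result. Section V discusses its domain of validity, and Sec. VI compares the two models. We use geometric units and the dimensionless variables of Ref. [7].

## II. Spin-aligned Hamiltonians

All the models considered share the map between effective and real energy, so we work with the effective Hamiltonian $H(r,p,\ell)$, where $p\equiv p_r$ and $\ell\equiv p_\varphi$. We assume that $H$ is real analytic and even in $p$. Models are given for $\ell>0$. Reversing the orbit is the same as reversing both spins, so for $\ell<0$ we set
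$$H(r,p,\ell;\chi_1,\chi_2)\equiv H(r,p,-\ell;-\chi_1,-\chi_2).\tag{1}$$
The two branches are labelled $\pm$. They need not be analytic continuations of each other.

Circular orbits satisfy $p=H_r=0$, where subscripts denote derivatives. Their invariants are
$$E=H,\qquad \Omega=H_\ell,\qquad z\equiv E-\Omega\ell .\tag{2}$$
We consider orbits with $E>0$, $z>0$ and $H_{pp}>0$. They are stable, unstable or marginal according to the sign of $H_{rr}$. Marginal orbits, such as the last stable orbit (LSO), are assumed isolated.

We use the convergence of the Birkhoff normal form for one degree of freedom [17]. Near a non-marginal circular orbit there are canonical coordinates $(x,y)$, analytic also in $\ell$, in which $H$ is a function of $\ell$ and $I=(y^2\pm x^2)/2$, increasing in $I$. The sign is that of $H_{rr}$. The function $I(E,\ell)$ is the radial action $\oint p\,dr/2\pi$, up to a factor $i$ in the unstable case. Two Hamiltonians are therefore locally equivalent, through a canonical transformation preserving $\ell$, exactly when they have the same stability type and the same $I(E,\ell)$.

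By *normal form* we mean a Hamiltonian, in canonical variables $(r_c,p_c)$, of the type
$$K=\sqrt{V(r_c,p_c^2)+\ell^2U(r_c)}+\ell\,G(r_c,p_c^2),\tag{3}$$
with
$$A(r_c)\equiv V(r_c,0)>0,\qquad U\equiv A/r_c^2 .$$
This is the structure of `TEOBResumS` with $r_c$ used as the coordinate. The function $V$ collects the usual $A$, $D$ and $Q$ potentials, and $G$ stands for $G_S\hat S+G_{S_*}\hat S_*$.

## III. The gauge-invariant centrifugal radius

At $p_c=0$, Eq. (3) gives
$$z\ell=r_c^2(\Omega-G),\qquad A=z(E-G\ell)=z^2\left(1+\frac{\ell^2}{r_c^2}\right).\tag{4}$$
Suppose that two circular orbits with $\ell_+>0>\ell_-$ lie at the same $r_c$. Then
$$r_c^2=\frac{z_+\ell_+-z_-\ell_-}{\Omega_+-\Omega_-},\qquad G=\Omega_\pm-\frac{z_\pm\ell_\pm}{r_c^2},\qquad A=z_\pm^2\left(1+\frac{\ell_\pm^2}{r_c^2}\right).\tag{5}$$
The two expressions for $A$ agree, and $r_c^2$ is positive, if and only if
$$z_+(E_+-\Omega_-\ell_+)=z_-(E_--\Omega_+\ell_-),\qquad \Omega_+>\Omega_- .\tag{6}$$

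These equations contain only invariants, so they can be applied to any $H$. We call two circular orbits that satisfy Eq. (6) a *pair*, and we use Eq. (5) to define their $r_c$, $G$ and $A$. By Eq. (4), the function
$$K_0(\ell)=\sqrt{A(1+\ell^2/r_c^2)}+G\ell$$
has value $E_\pm$ and slope $\Omega_\pm$ at $\ell_\pm$.

We call the pair *regular* if, on both orbits,
$$H_{rr}\left(H_{\ell\ell}-\frac{z^3}{Ar_c^2}\right)-H_{r\ell}^2<0 .\tag{7}$$
Since $K_0''=z^3/(Ar_c^2)$, this says that the $(r,\ell)$ Hessian of $H-K_0$ is indefinite. For a stable orbit it reads
$$\frac{d\Omega}{d\ell}<\frac{z^3}{Ar_c^2},\tag{8}$$
with the derivative taken along the circular sequence. For an unstable orbit the inequality is reversed.

## IV. The exact normal form

Our main result is the following.

(i) *Around any regular pair there is an analytic Hamiltonian $K$ of the form (3) with the same circular orbits and stability types as $H$ on both branches. Near each of these orbits that is not marginal, $K$ and $H$ are canonically equivalent.*

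(ii) *$K$ is unique and is given by Eqs. (10), (14) and (18)–(20).*

(iii) *Conversely, two non-marginal orbits on opposite branches can be mapped to the same $r_c$ of a normal form only if they are a regular pair.*

### A. Rewriting of the mass shell

We label the orbits by
$$b\equiv\ell/E,\qquad \tau\equiv1/E^2 .$$
Since $z>0$, the mass shell $H=E$ can be solved as $\tau=T(r,p,b)$. On circular orbits $T_r=0$, $T_{pp}<0$, and $T_{rr}$ has the sign of $-H_{rr}$.

The mass shell of Eq. (3) is a polynomial of second degree in $b$,
$$\tau=\frac{(1-Gb)^2-Ub^2}{V}\equiv X(b)=X_0+X_1b+X_2b^2,\tag{9}$$
with
$$V=\frac1{X_0},\qquad G=-\frac{X_1}{2X_0},\qquad U=\frac{X_1^2-4X_0X_2}{4X_0^2}.\tag{10}$$
A normal form is thus a surface in the three-dimensional space of polynomials $X$, equipped with the area form $dp_c\wedge dr_c$. We have to find the surface and the form.

Take the polynomial that corresponds to $K_0$. Near each orbit of the pair, $T-X(b)$ and $H-K_0$ differ by a nonvanishing factor on the mass shell. Hence $T-X(b)$ has a critical point with critical value zero at each orbit, and Eq. (7) becomes
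$$\mathcal D\equiv T_{rr}(T_{bb}-2X_2)-T_{rb}^2<0 .$$
Both critical points are nondegenerate, with signature $(-,-,+)$, even if an orbit is marginal. They therefore persist for nearby $X$. Let $c_\pm(X)$ be the critical values and $\beta_\pm(X)$ the corresponding values of $b$. Then
$$dc_\pm=-(dX_0+\beta_\pm dX_1+\beta_\pm^2dX_2).\tag{11}$$

These differentials are independent, because $\Delta\equiv\beta_+-\beta_->0$. The equations $c_+=c_-=0$ therefore define an analytic curve $\gamma$, which is the family of pairs. Its tangent is the polynomial
$$\dot X(b)=\lambda\,(b-\beta_+)(b-\beta_-),\qquad\lambda\neq0.\tag{12}$$

Differentiating Eq. (9) along $\gamma$ and setting $b=\beta_\pm$ gives
$$\tau_\pm\dot V+2\beta_\pm(1-G\beta_\pm)\dot G+\beta_\pm^2\dot U=0 .$$
The coefficients of $\dot G$ have opposite signs, since $1-G\beta_\pm>0$ by Eq. (4). Eliminating $\dot G$ shows that $\dot V$ is a negative multiple of $\dot U$. Neither vanishes, since otherwise $\dot X=0$. So both $U$ and $r_c=\sqrt{V/U}$ are regular parameters on $\gamma$. From now on the dot means $d/dr_c$.

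Differentiating the critical-point equations, and then the identity $\dot X(\beta_\pm)=0$, we find
$$\dot\beta_\pm=\pm\lambda\Delta\,\frac{T_{rr}}{\mathcal D},\qquad \ddot X(\beta_\pm)=-\lambda^2\Delta^2\,\frac{T_{rr}}{\mathcal D}.\tag{13}$$
A normal form whose $p_c=0$ curve is $\gamma$ thus has the same circular orbits as $H$. Since $\mathcal D<0$, their stability types also agree.

### B. Two solutions of the wave equation

We consider one branch and drop its label. The analytic Morse lemma gives coordinates $y_i$, depending on $X_1$ and $X_2$, such that
$$T-X(b)=c-y_1^2-y_2^2+y_3^2,\qquad dr\,dp\,db=m(y)\,d^3y,\quad m>0 .$$
We define
$$\phi(X)\equiv\frac{\sqrt c}{4}\left\langle m\big(\sqrt c\,n_1,\sqrt c\,n_2,i\sqrt c\,n_3\big)\right\rangle\equiv\sqrt c\;g(X),\tag{14}$$
where the average is over unit vectors $n$. Only monomials even in each $n_i$ survive. Hence $g$ is real, analytic and positive near $c=0$.

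Below we use formal Gaussian integrals in a large parameter $\sigma$, whose rules are collected in Appendix A. They serve only to compare Taylor coefficients of analytic functions.

Note that $c+X_0$ is independent of $X_0$. Rotating $y_3\to iy_3$ and passing to polar coordinates gives
$$8\pi\int_0^\infty dc\;e^{\sigma X_0}\phi=\int dr\,dp\,db\;e^{\sigma(T-X_1b-X_2b^2)}\equiv W .\tag{15}$$
The left side is computed term by term, with $c^k\mapsto\Gamma(k+1)\sigma^{-k-1}$ for half-odd $k$ of either sign. This transform is injective. Writing $\partial_i\equiv\partial/\partial X_i$, it commutes with $\partial_1$ and $\partial_2$ and turns $\partial_0$ into $-\sigma$. Since $\partial_1^2W=-\sigma\partial_2W$, we conclude that
$$(\partial_0\partial_2-\partial_1^2)\,\phi=0 .\tag{16}$$
Equation (15) also shows that $\phi$ does not depend on the Morse coordinates.

For a stable orbit, $\phi$ is a single integral of the radial action:
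$$\phi(X)=\frac i4\int_{b_1}^{b_2}db\;\partial_\tau I(\tau,b)\Big|_{\tau=X(b)} .\tag{17}$$
Here $b_1=\bar b_2$ are the two nearby zeros of $I(X(b),b)$, with $\mathrm{Im}\,b_2>0$ for $c>0$.

To obtain Eq. (17), let $\tau_\circ(b)$ describe the circular orbits, and choose $T=\tau_\circ-y_1^2-y_2^2$ and $\tau_\circ-X(b)=c+y_3^2$. The mean of $m$ over a circle in the $(y_1,y_2)$ plane is then $-2\,\partial_\tau I\,db/dy_3$. The remaining average over $n_3$ gives the result.

### C. The potentials

Define $\nabla\equiv(\partial_2,-2\partial_1,\partial_0)$. Let $\star df$ be the contraction of $dX_0\wedge dX_1\wedge dX_2$ with $\nabla f$. The surface and the area form are
$$\Sigma:\ \ \phi_+=\phi_-,\qquad\qquad \omega=\star\,d(\phi_+-\phi_-)\big|_\Sigma .\tag{18}$$
In words, $\Sigma$ is the sheet across which the two waves join continuously, and $\omega$ is the jump of their normal derivative.

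We first check that Eq. (18) defines an analytic Hamiltonian. The function
$$\Psi\equiv\phi_+^2-\phi_-^2=c_+g_+^2-c_-g_-^2$$
is analytic, and $d\Psi\neq0$ on $\gamma$. Its zero set is an analytic surface through $\gamma$. We extend $r_c$ from $\gamma$ to this surface by requiring $U(X)=U(r_c)$. We then define $X=Y(r_c,s)$ by
$$U(Y)=U(r_c),\qquad \phi_+^2(Y)=\phi_-^2(Y)=s .\tag{19}$$
The functions $U$, $\phi_+^2$ and $\phi_-^2$ are independent on $\gamma$, so $Y$ is analytic.

Set $s=w^2$, with $w=\phi_\pm$ taking both signs. This defines a double cover $\hat\Sigma$ of $\Sigma$, on which $\omega=\star d\Psi/(2w)$. We obtain $\omega=\pm\,dp_c\wedge dr_c$ by choosing
$$p_c=\int_0^wdw\,\big|\det(\nabla\Psi,\ \partial_sY,\ \partial_{r_c}Y)\big|\tag{20}$$
at fixed $r_c$.

On $\gamma$, Eq. (11) gives $\nabla\phi_\pm^2=-g_\pm^2(b-\beta_\pm)^2$, where vectors are written as polynomials. It also gives $\partial_sY(\beta_\pm)=-g_\pm^{-2}$. For any quadratic $k(b)$,
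$$\det\big[(b-\beta_\pm)^2,\ k,\ (b-\beta_+)(b-\beta_-)\big]=\pm\Delta\,k(\beta_\pm).$$
The determinant in Eq. (20) therefore equals $2\lambda\Delta\neq0$ on $\gamma$.

It follows that $p_c$ is analytic and odd in $w$, with nonzero derivative. Hence $Y$ is analytic in $(r_c,p_c^2)$, and Eq. (10) gives analytic potentials $V$ and $G$. This defines $K$, and $\partial_sY(\beta_\pm)<0$ gives $K_{p_cp_c}>0$ on both orbits. So far marginal orbits have not been excluded, so the potentials are analytic across an LSO.

### D. Equality of the radial actions

Fix a non-marginal circular orbit on the $+$ branch, with parameter $b$. The other branch is treated in the same way. In Birkhoff coordinates,
$$Z(b)\equiv\int dr\,dp\;e^{\sigma T(r,p,b)}=2\pi\int_0^\infty dI\;e^{\sigma\tau(I,b)} .$$
This series determines the Taylor expansion of $I(\tau,b)$ around the circular orbit. With $h\equiv e^{\sigma X(b)}$, the same quantity for $K$ is $\int_{\hat\Sigma}h\,|\omega|$. Both series have a positive leading coefficient, so it suffices to prove
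$$\int_{\hat\Sigma}h\,\omega=\pm Z(b).\tag{21}$$

The function $h$ also solves Eq. (16). The Green currents
$$\alpha_\pm=h\star d\phi_\pm-\phi_\pm\star dh$$
are therefore closed two-forms. Since $\phi_+=\phi_-$ on $\hat\Sigma$, we have $h\,\omega=\alpha_+-\alpha_-$ there.

Each current is analytic on the double cover $M_\pm$ of $X$ space with coordinates $(v,X_1,X_2)$, where $c_\pm=v^2$. Indeed, the only term that could be singular is proportional to $\star dc/v$. Equation (11) implies $dc\wedge\star dc=0$, so $\star dc$ contains the factor $dc=2v\,dv$. The surface $\hat\Sigma$ lifts to both covers through $v=w/g_\pm$.

*The current $\alpha_-$ does not contribute.* On $M_-$ the derivative of the phase $X(b)$ with respect to $X_1$ is $b-\beta_-\neq0$. By Appendix A, $\alpha_-$ is then exact, and its integral over $\hat\Sigma$ vanishes.

*The current $\alpha_+$ gives $Z$.* The orbit is not marginal, so $\partial_1\beta_+=T_{rr}/\mathcal D\ne0$. We may therefore use $(v,\beta_+,X_2)$ as coordinates on $M_+$. In them the phase is
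$$X(b)=\tau_\circ(\beta_+)+\tau_\circ'(\beta_+)(b-\beta_+)+X_2(b-\beta_+)^2-v^2 .$$
By Eq. (13), $\hat\Sigma$ is a graph $X_2=\xi(v,\beta_+)$. We deform it linearly into the plane $X_2=\xi(0,b)$. Throughout the deformation the phase has a critical point at $v=0$, $\beta_+=b$. It is nondegenerate because $\tau_\circ''-2X_2=\mathcal D/T_{rr}\neq0$. The integral of $\alpha_+$ is therefore unchanged (Appendix A).

On the plane,
$$\alpha_+=d(h\phi_+)\wedge dX_1-2\sigma h\phi_+\,dX_0\wedge dX_1 .$$
The first term integrates to zero. In the second, the $v$ axis covers $c>0$ twice, so Eq. (15) gives
$$\pm\int\alpha_+=\frac{\sigma}{2\pi}\int dX_1\,db'\,dr\,dp\;e^{\sigma[T(r,p,b')+X_1(b-b')+X_2(b^2-b'^2)]}.$$
The bracket equals $T(r,p,b)+(b-b')(X_1+R)$, with $R$ analytic and independent of $X_1$. After a shift of $X_1$, the integral over $(X_1,b')$ is exactly $2\pi/\sigma$. What remains is $Z(b)$. This proves Eq. (21) and statement (i).

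### E. Uniqueness and necessity

By Sec. III, two normal forms of $H$ have the same $p_c=0$ curve $\gamma$, with the same parameter $r_c$. Suppose that their potentials first differ by $\delta V\,p_c^{2n}$ and $\delta G\,p_c^{2n}$, with $n\geq1$. The leading difference of the Hamiltonians around a circular orbit is
$$\left[\frac{\delta V}{2(E-G\ell)}+\ell\,\delta G\right]p_c^{2n}.$$
For $n=1$, a nonzero bracket changes the squared radial frequency. For $n\ge2$, it changes the coefficient of $I^n$ in the Birkhoff normal form, because $p_c^{2n}$ has nonzero average. The bracket must therefore vanish on both orbits of every non-marginal pair. Since $\ell_+>0>\ell_-$ and $E-G\ell>0$, this forces $\delta V=\delta G=0$ and proves (ii).

For (iii), two orbits of $K$ at the same $r_c$ satisfy Eq. (6). The polynomial $\partial_{r_c}Y$ is nonzero, because $V/U=r_c^2$ at $p_c=0$. It vanishes at $b_\pm$, so it has the form (12), and $K$ has $\mathcal D=-\lambda^2\Delta^2<0$. For non-marginal orbits, Eq. (8) and its reverse express regularity through invariants. It therefore holds for $H$ as well.

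Reversing both spins exchanges the branches in Eq. (1). By uniqueness, $V$ is exactly even and $G$ exactly odd under this reversal. This remains true when calibration parameters depend on the spins, which in the original variables mixes the two sectors [7].

## V. Domain of validity

### A. Newtonian limit and eccentric orbits

Rescale $r\to r/\epsilon^2$, $p\to\epsilon p$, $b\to b/\epsilon$ and $T\to1+\epsilon^2T$. Equations (17) and (18) are covariant under this change. For both models, at any fixed masses and spins,
$$T\to T_N=\frac2r-p^2-\frac{b^2}{r^2}\qquad(\epsilon\to0),$$
uniformly on compact complex sets with $\mathrm{Re}\,r>0$. The limit is quadratic in $b$, and has $\mathcal D<0$ at $b=\pm\sqrt r$. The surfaces $c_\pm=0$ are transverse, so regular pairs exist at all sufficiently large $|\ell|$.

The limit also tests Eq. (18) to all orders in $p$. On the $+$ branch $I=\tau^{-1/2}-b$, and by symmetry $\Sigma$ is the plane $X_1=0$. Since $I$ vanishes at $b_{1,2}$, Eqs. (17) and (18) give
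$$\omega=dN\wedge dX_2,\qquad N=i\int_{b_1}^{b_2}b\,\partial_\tau I\,db=\frac{i(b_2-b_1)}{2X_2}.$$
At $X=(2/r-p^2,\,0,\,-1/r^2)$, with $p>0$, one finds $b_2-b_1=ipr$. Hence $N=pr^3/2$ and $\omega=dp\wedge dr$, as required.

We can now go beyond small eccentricities. Define $e^2\equiv1-\ell^2/(I+|\ell|)^2$. *For every $e_0<1$ there is an $\ell_0$ such that `SEOBNRv4` is canonically equivalent to its normal form on all bound orbits with $e\le e_0$ and $|\ell|\ge\ell_0$.*

To prove this, note that bound Kepler orbits have $\kappa\equiv2-p^2r\in(0,2]$. In Eq. (17) choose the path
$$b^2=r\,(\kappa/2+iy),\qquad y^2\le1-\kappa^2/4 .$$
Along it, $e^2=1-X(b)\,b^2=1-\kappa^2/4-y^2$ is real and lies in $[0,1)$. The inverse turning radii $(1\pm e)/b^2$ thus stay in the right half-plane. So $I$ is an integral over a contour in that half-plane which encloses both points.

On compact sets of $(r,\kappa)$ with $\kappa>0$, the same contours serve for small $\epsilon$ and nearby $X$. The endpoints $b_{1,2}$ are simple zeros for $p\ne0$, and Sec. IV applies uniformly near $p=0$. Therefore $\phi_\pm$ converge to their Newtonian values together with their derivatives. At $p=0$ this is understood for $\phi_\pm^2$.

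The Newtonian $\omega$ is nowhere zero, so $\partial_1(\phi_+-\phi_-)\neq0$ for $p\neq0$. The implicit function theorem then gives $\Sigma$, $\omega$ and $K$ on the whole compact set, close to their Newtonian limits.

Choose this set to contain the Kepler orbits with $e\le e_0$ and $|b|$ near 1 in its interior. The corresponding radial orbits of $K$ are closed. Their action is analytic and equals that of $H$ at small $e$, hence throughout. Action-angle variables supply the canonical transformation, and uniqueness joins the results at different scales.

### B. Quasi-circular inspiral

Suppose that on each branch the stable circular orbits form a sequence from infinity down to an LSO. Suppose also that the conditions of Sec. II and $\ell\Omega>0$ hold along it, LSO included, and that $d\Omega/d\ell<0$. The last condition says that the frequency grows during the inspiral. Then Eq. (8) holds automatically, and every pair of stable orbits is regular.

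By Eq. (13) and $db/d\ell=z/E^2>0$, the values $|\ell_+|$ and $|\ell_-|$ decrease together as $\gamma$ is followed inward. A limit of pairs is a pair. If both limiting orbits are stable, Sec. IV continues the family further.

*The normal form thus exists from infinity at least until the first of the two orbits reaches its LSO.* It continues beyond that point as long as the pair stays regular.

### C. Spinning particle on a Kerr background

The need for both branches is a real restriction. For a small change of a normal form, the change of the circular energy at fixed $\ell$ is
$$\delta E_\pm=\frac{\delta A}{2z_\pm}+\ell_\pm\,\delta G ,\tag{22}$$
with $\delta A$ and $\delta G$ taken at fixed $r_c$. This is the linear relation used in Ref. [11]. With Eq. (4) it gives
$$\delta G=\frac{z_+\delta E_+-z_-\delta E_-}{r_c^2(\Omega_+-\Omega_-)} .$$

Consider a Kerr black hole of spin $a\geq0$, whose equatorial geodesic Hamiltonian is a normal form. Let $u$ be the inverse Boyer-Lindquist radius, and set $x=au^{3/2}$ and $\rho_\pm=\sqrt{1-3u\pm2x}$. Then
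$$\Omega_\pm=\pm\frac{u^{3/2}}{1\pm x},\qquad z_\pm=\frac{\rho_\pm}{1\pm x}.$$
A test spin $\tilde a_*$ shifts the energy by $\tilde a_*$ times the gyroscope precession frequency [11,18], so that $\delta E_\pm=\tilde a_*\Omega_\pm(1-\rho_\pm)$. We obtain, exactly in $a$,
$$\delta G=\frac{\tilde a_*}{2r_c^2}\sum_\pm\rho_\pm(1-\rho_\pm)\frac{1\mp x}{1\pm x},\qquad \delta A=2z_\pm(\delta E_\pm-\ell_\pm\delta G).\tag{23}$$
For $a=0$ this is the known result $\delta G=3\tilde a_*u^3/[1+(1-3u)^{-1/2}]$ [3].

Light-ring singularities of the DJS gauge are familiar [19]. Equation (23) shows that the first one met from infinity is a square-root branch point at the *retrograde* light ring, $\rho_-=0$, even when the orbit of interest is prograde.

At that radius $a=\sqrt r\,(r-3)/2$. Inserting this into the prograde LSO condition $r^2-6r+8a\sqrt r-3a^2=0$ gives $(3r-11)(r-9)=0$, whose relevant root is $r=11/3$. The retrograde light ring moves outward with $a$ and the prograde LSO moves inward. Hence for
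$$a>\sqrt{11/27}\simeq0.64$$
the singularity lies outside the prograde LSO. In that range no analytic DJS potentials of definite spin parity reproduce the test-spin dynamics along the whole stable prograde sequence.

## VI. Invariant comparison between `TEOBResumS` and `SEOBNRv4`

The two models can now be compared function by function, at the same $u_c\equiv1/r_c$. We use the spin variables of Ref. [7], dropping the hats:
$$\tilde a_i=\frac{S_i}{m_iM},\qquad S=\frac{m_1\tilde a_1+m_2\tilde a_2}{M},\qquad S_*=\frac{m_2\tilde a_1+m_1\tilde a_2}{M}.$$
We also set $\tilde a_0=S+S_*$, $\tilde a_{12}=\tilde a_1-\tilde a_2$, $\nu=m_1m_2/M^2$ and $\Lambda=(S_1^2+S_2^2)/M^4$. The calibration function of `SEOBNRv4` is split as $d_{\rm SS}=d_e+d_o$, into parts even and odd under reversal of both spins.

For the differences `TEOBResumS` minus `SEOBNRv4` at $p_c=0$, Appendix B gives
$$\Delta A=\Big[3S_*^2+\nu\tilde a_{12}^2+\nu\tilde a_0\big(3S_*-\tfrac56S\big)-2\nu\Lambda d_e\Big]u_c^4+O(u_c^5),\tag{24}$$
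$$\Delta G=-\nu\Lambda d_o\,u_c^{9/2}+SS_*\big(S_*-\tfrac14S\big)u_c^5+O(u_c^{11/2}).\tag{25}$$

There is no $u_c^3$ term in Eq. (24). The leading mismatch between $r_c$ and $\bar r_c$ is compensated by the separate spin-spin term. The first physical difference is the next-to-leading spin-spin coupling, which `SEOBNRv4` is known to include only in part.

At quadratic order in the spins, the coefficient of $\tilde a_1\tilde a_2u_c^4$ in Eq. (24) is $37\nu/6$. Since $\Lambda$ has no such term, no choice of $d_{\rm SS}$ that is regular at zero spin can remove it. The odd part of the calibration instead acts as an odd-in-spin coupling at 3PN order, half a PN order before the physical cubic-in-spin terms.

## VII. Conclusions

We have shown that the structure of `TEOBResumS` is an exact normal form for spin-aligned Hamiltonians. More precisely:

(i) *Centrifugal radius.* Equations (5) and (6) define $r_c$, $A$ and $G$ from gauge-invariant energetics. The definition is the same for every model.

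(ii) *Noncircular dynamics.* Equation (18) gives the unique DJS potentials to all orders in the radial momentum. Around a regular pair of non-marginal orbits, two models are equivalent exactly when their functions $V$ and $G$ coincide. The separate spin-spin term of `SEOBNRv4` and the $\ell$ dependence of its spin-orbit functions can be removed exactly.

(iii) *Limits.* The result concerns planar conservative dynamics. In the strong field we have not estimated the radius of convergence in $p_c$. Nor have we checked the hypotheses of Sec. V B over the calibrated parameter space of `SEOBNRv4`. At an LSO the potentials are analytic and the circular energetics agree, but the canonical equivalence is proved only around the neighbouring non-marginal orbits.

## Appendix A: Formal Gaussian integrals

Let $f$ have a nondegenerate critical point $x_0\in\mathbb R^n$, of any signature. We write
$$\int a\,e^{\sigma f}d^nx\equiv\Big(\frac{2\pi}\sigma\Big)^{n/2}\frac{e^{\sigma f(x_0)}}{|\det f''(x_0)|^{1/2}}\,\big[a(x_0)+O(\sigma^{-1})\big]$$
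for the formal series given by Wick's rule with covariance $-(\sigma f'')^{-1}$. For imaginary $\sigma$ this is, up to a constant phase fixed by the signature, the stationary-phase expansion of an ordinary integral with a cutoff [20]. One may therefore change variables, integrate successively, differentiate with respect to parameters and drop total derivatives.

Let $\alpha=e^{\sigma f}a$ be a closed two-form whose coefficients are formal Laurent series in $1/\sigma$. We use two facts.

*Deformation.* Suppose that $f$ has a nondegenerate critical point on each surface of a smooth family with velocity $\eta$. The derivative of $\int\alpha$ along the family is $\int d(\iota_\eta\alpha)=0$.

*Exactness.* Suppose that $df\neq0$, and choose a vector field $\eta$ with $\eta(f)=1$. The Lie derivative acts on the amplitude $a$ as $\sigma+\mathcal L_\eta$, which is invertible as a series in $1/\sigma$. It commutes with $d$, so $\alpha=\mathcal L_\eta\alpha'$ with $\alpha'$ closed. Hence $\alpha=d(\iota_\eta\alpha')$.

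## Appendix B: PN expansion of the invariant potentials

The models agree in the nonspinning circular sector through 4PN order, and at linear order in spin through 3.5PN order [7]. We therefore keep only terms nonlinear in the spins, and we neglect $O(u^5)$ in the energy, where $u=1/r$. Cross terms due to the different spin-orbit gauges begin at that order. By Eq. (22), the neglected terms give the remainders in Eqs. (24) and (25).

For `TEOBResumS`,
$$A=A_{\rm orb}(u_c)\frac{1+2u_c}{1+2u},\qquad r_c^2=r^2+\tilde a_0^2(1+2u)+u\,\delta a^2,$$
where the coefficient of Ref. [7] can be written as $\delta a^2=-2SS_*-\frac52S_*^2-\nu\tilde a_{12}^2$. At leading order $G=2Suu_c^2+\frac32S_*u_c^3$. Eliminating $u$ gives
$$A\supset-\tilde a_0^2u_c^3+\big(2S^2+6SS_*+\tfrac92S_*^2+\nu\tilde a_{12}^2\big)u_c^4,\qquad G\supset S\tilde a_0^2\,u_c^5 .\tag{B1}$$

For `SEOBNRv4`, the deformed Kerr part has $\bar r_c^2=r^2+S^2(1+2u)+O(u^3)$. It contributes $-S^2u_c^3+2S^2u_c^4$ to $A$ and $S^3u_c^5$ to $G$.

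The function multiplying $\ell S_*$ is $\frac32u^3$ at leading order and has no $S^2u^5$ term. Expressed through $\bar r_c$, it adds $\frac94S^2S_*u_c^5$ to $G$.

At $p=0$, the remaining terms are [4,5]
$$H^{\rm eff}_{\rm SS}=S\,\mathbb S_*u^3\Big[2-3(1-u)\big(1+\tfrac12\ell^2u^2\big)\Big]-\tfrac12\mathbb S_*^2u^3+\nu\Lambda d_{\rm SS}u^4+O(u^5).$$
The sign of the $\ell^2$ term is that of Ref. [4] and of Appendix A of Ref. [7]. The compact formula in the main text of Ref. [7] has the opposite sign.

On circular orbits $\ell^2u^2\simeq u$, and the spin mapping of Ref. [4] reduces to
$$\mathbb S_*=S_*+\nu u\big(\tfrac32S_*-\tfrac5{12}S\big)+O(u^2).$$
Using Eq. (22) with $z\simeq1-\frac32u$ and $|\ell|\simeq u^{-1/2}$, we find
$$A\supset-\tilde a_0^2u_c^3+\Big[2S^2+6SS_*+\tfrac32S_*^2-\nu\tilde a_0\big(3S_*-\tfrac56S\big)+2\nu\Lambda d_e\Big]u_c^4,$$
$$G\supset\nu\Lambda d_o\,u_c^{9/2}+\big(S^3+\tfrac94S^2S_*\big)u_c^5 .\tag{B2}$$
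Subtracting Eq. (B2) from Eq. (B1) gives Eqs. (24) and (25).

As an independent check, the expansion of Eq. (23) contains $a\tilde a_*(-2u_c^3+6u_c^4)$ in $\delta A$ and $\frac94a^2\tilde a_*u_c^5$ in $\delta G$. These agree with the terms of Eq. (B2) linear in $S_*$ at $\nu=0$.
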